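\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\YD}{{}^{K}_{K}\mathcal{YD}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\hR}{\widehat{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Braided Hopf algebras of finite uniform dimension]{The antipode of a braided Hopf algebra of finite uniform dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We prove that a braided Hopf algebra of finite right or left uniform dimension has a bijective antipode. The braiding may be any invertible Yang--Baxter operator. This answers a recent question about Hopf algebras in Yetter--Drinfeld categories.
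\end{abstract}

\maketitle

\section*{Notation}

All vector spaces and tensor products are over an arbitrary field $\K$. We write $\Delta x=\sum x_{(1)}\otimes x_{(2)}$ for a comultiplication and $\delta y=\sum y_{(-1)}\otimes y_{(0)}$ for a left coaction. Convolution is denoted by $\ast$. If $c$ is an operator on $R\otimes R$, then $c_i$ means $c$ applied to factors $i$ and $i+1$ of a tensor power of $R$.

A ring $R$ is \emph{weakly finite} if, for all $n$, every surjective endomorphism of the free right module $R^n$ is injective. Equivalently, one-sided inverses of square matrices are two-sided, so this condition is left--right symmetric. It satisfies the \emph{right strong rank condition} if no map of right modules $R^{n+1}\to R^n$ is injective. It has \emph{finite right uniform dimension} if it contains no infinite direct sum of nonzero right ideals. Uniform dimension is additive on direct sums, so for $R\neq0$ the third property implies the first two; see \cite[\S\S1 and 6]{Lam}.

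\section{Introduction}\label{sec:intro}

Let $R$ be both an algebra, with multiplication $m$ and unit $\eta$, and a coalgebra, with comultiplication $\Delta$ and counit $\varepsilon$. An \emph{antipode} is a linear map $S:R\to R$ such that
\[
\sum S(x_{(1)})x_{(2)}=\varepsilon(x)1=\sum x_{(1)}S(x_{(2)})\qquad(x\in R).
\]
In an ordinary Hopf algebra, $\Delta$ is multiplicative for the usual product on $R\otimes R$. In a \emph{braided} Hopf algebra, the flip in the definition of this product is replaced by a Yang--Baxter operator.

Takeuchi \cite{Tak:1} showed that the antipode of an ordinary Hopf algebra need not be bijective, and further examples are due to Schauenburg \cite{Sch}. Skryabin \cite{Skr} proved that it is injective when the algebra is weakly finite, and conjectured that it is bijective when the algebra is noetherian. Sciandra \cite{Sci} recently proved bijectivity under the weaker hypothesis of finite uniform dimension on one side. As a consequence, a one-sided noetherian Hopf algebra is noetherian on both sides.

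For finite Hopf algebras in braided categories, bijectivity is proved in \cite{Tak:2}. Noetherian Hopf algebras $R$ in the Yetter--Drinfeld category $\YD$ of a Hopf algebra $K$ are studied in \cite{Bij}. The following two questions appear there as item (1) of the section ``Further questions.'' Assume that
\[
\tag{$\dagger$}
\text{the antipode of $K$ is bijective, or $K$ acts locally finitely on $R$.}
\]
Is the antipode of $R$ bijective whenever $R$ has finite right or left uniform dimension? If $R$ is noetherian on one side, is it noetherian on the other?

We answer the first question affirmatively, under both alternatives in $(\dagger)$ (Theorem \ref{thm:yd}). We deduce this from a result in which $K$ does not appear: every weakly finite braided Hopf algebra satisfying the strong rank condition on one side has a bijective antipode (Theorem \ref{thm:main}). No rigidity or local finiteness of the braiding is required.

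We do not settle the second question in general. Theorem \ref{thm:sides} gives the symmetry for one-sided ideals stable under the action or under the coaction, and a positive answer when $K$ is a group algebra acting locally finitely.

Our injectivity argument is adapted from \cite{Skr}, and the direct limit in Section \ref{sec:general} is the braided form of a construction in \cite{Sch}. For locally finite actions we use the fact that an antipode is an epimorphism of algebras; see \cite{Chi}.

\section{The Ordinary Case}\label{sec:ordinary}

We first describe the argument for an ordinary Hopf algebra $H$ of finite right uniform dimension. The conclusion in this case is Sciandra's. We know that work only as it is quoted in \cite{Bij}, and claim no priority for this section. Nothing later depends on it.

The antipode is injective by \cite{Skr}, so $H$ embeds in a Hopf algebra $\widehat H$ whose antipode is bijective. Let $u=(u_{ij})$ be an $n\times n$ matrix over $H$ with $\Delta u_{ij}=\sum_k u_{ik}\otimes u_{kj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. Its transpose $u^t$ is invertible over $\widehat H$, and the inverse has entries $S^{-1}(u_{ji})$. Hence $u^t$ is injective on $H^n$, and its image is an essential submodule. It follows that the entries of the inverse have a common denominator. That is, the subcoalgebra $V$ spanned by the $S^{-1}(u_{ij})$ satisfies $Vb\subseteq H$ for some nonzero $b\in H$.

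The comultiplication removes this denominator. For $v\in V$ we have
\begin{equation}\label{eq:ordinary}
\sum vb_{(1)}\otimes b_{(2)}=\sum\bigl(1\otimes S^{-1}(v_{(2)})\bigr)\,\Delta(v_{(1)}b)\ \in\ H\otimes\widehat H .
\end{equation}
If $f$ is a linear form with $f(b)=1$, then $v=\sum vb_{(1)}S(b_{(2)})f(b_{(3)})\in H$. Therefore $S^{-1}(H)\subseteq H$.

Several things change in the braided case. The map $S^2$ need not be multiplicative. A finite-dimensional subspace need not lie in a finite-dimensional one that is stable under the braiding. The Radford biproduct $R\#K$, when it is available, need not inherit finite uniform dimension from $R$. We therefore work with $R$ itself. We arrange the analogue of \eqref{eq:ordinary} so that neither $V$ nor $\K b$ has to be stable under the braiding.

\section{The General Case}\label{sec:general}

We use Takeuchi's definition \cite[\S5]{Tak:3}.

\begin{definition}\label{def:braided}
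A \emph{braided bialgebra} $(R,m,\Delta,c)$ is an algebra and a coalgebra $R$, together with a bijection $c$ of $R\otimes R$ that is linear and satisfies $c_1c_2c_1=c_2c_1c_2$, subject to
\begin{align}
c(m\otimes\id)&=(\id\otimes m)c_1c_2, &
c(\id\otimes m)&=(m\otimes\id)c_2c_1, \label{eq:cm}\\
(\id\otimes\Delta)c&=c_1c_2(\Delta\otimes\id), &
(\Delta\otimes\id)c&=c_2c_1(\id\otimes\Delta), \notag\\
c(\eta\otimes\id)&=\id\otimes\eta, &
c(\id\otimes\eta)&=\eta\otimes\id, \notag\\
(\varepsilon\otimes\id)c&=\id\otimes\varepsilon, &
(\id\otimes\varepsilon)c&=\varepsilon\otimes\id. \notag
\end{align}
One also requires that $\varepsilon$ be an algebra map, that $\Delta1=1\otimes1$, and that
\[
\Delta m=(m\otimes m)c_2(\Delta\otimes\Delta).
\]
A \emph{braided Hopf algebra} is a braided bialgebra with an antipode.
\end{definition}

We need the following standard facts; see \cite[\S5]{Tak:3} and \cite[\S3.2]{HecSch}. The antipode satisfies $S(1)=1$, $\varepsilon S=\varepsilon$, and
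\begin{align}
c(S\otimes\id)&=(\id\otimes S)c, & c(\id\otimes S)&=(S\otimes\id)c, \label{eq:cS}\\
Sm&=mc(S\otimes S), & \Delta S&=(S\otimes S)c\Delta. \label{eq:anti}
\end{align}
If $R$ is a braided bialgebra, then so are
\[
R^{\mathrm{op}}=(R,mc^{-1},\Delta,c^{-1})\quad\text{and}\quad
R^{\mathrm{cop}}=(R,m,c^{-1}\Delta,c^{-1}).
\]
If $R$ has a bijective antipode $S$, then $S^{-1}$ is an antipode for both. We put $\bD=c^{-1}\Delta$ and write $\bD x=\sum x_{[1]}\otimes x_{[2]}$. In particular,
\begin{equation}\label{eq:cop}
\bD m=(m\otimes m)c_2^{-1}(\bD\otimes\bD).
\end{equation}

\begin{remark}
Let $\tau$ be the flip. The axioms are unchanged when the order of all tensor factors is reversed. Hence $(R,m\tau,\tau\Delta,\tau c\tau)$ is a braided Hopf algebra with the same antipode as $R$. Its underlying ring is the ordinary opposite ring of $R$. We call it the \emph{mirror image} of $R$.
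\end{remark}

For a braided Hopf algebra $R$, put
\[
R^\sharp=(R^{\mathrm{cop}})^{\mathrm{op}}=(R,mc,\bD,c).
\]
By \eqref{eq:cS} we have $mc(S\otimes\id)\bD=m(\id\otimes S)\Delta=\eta\varepsilon$, and similarly on the other side. So $S$ is also the antipode of $R^\sharp$. By \eqref{eq:cS} and \eqref{eq:anti}, the map $S:R\to R^\sharp$ is a morphism of braided Hopf algebras.

\begin{definition}
Suppose that $S$ is injective. Put $R_0=R$ and $R_{n+1}=R_n^\sharp$, and let $\hR$ be the direct limit of
\[
R_0\xrightarrow{\ S\ }R_1\xrightarrow{\ S\ }R_2\xrightarrow{\ S\ }\cdots.
\]
\end{definition}

Tensor products commute with direct limits, so $\hR$ is a braided Hopf algebra. We denote its structure maps by the same letters. The canonical maps $j_n:R_n\to\hR$ are injective, and we identify $R$ with $j_0(R_0)$. The antipode of $\hR$ is injective on each $j_n(R_n)$, and $Sj_{n+1}=j_{n+1}S=j_n$. Hence it is bijective. Moreover $S^{-1}(R)=j_1(R_1)$, which is a subcoalgebra for both $\Delta$ and $\bD$.

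The image of $R$ in $R_n$ is $S^n(R_n)$, and $c(\id\otimes S^n)=(S^n\otimes\id)c$ by \eqref{eq:cS}. Passing to the limit gives
\begin{equation}\label{eq:stable}
c(\hR\otimes R)\subseteq R\otimes\hR .
\end{equation}

\begin{example}
For $q\neq0$, the polynomial ring $\K[x]$ is a braided Hopf algebra with $c(x^i\otimes x^j)=q^{ij}x^j\otimes x^i$ and
\[
\Delta x^n=\sum_i\binom{n}{i}_{\!q}x^i\otimes x^{n-i},\qquad
S(x^n)=(-1)^nq^{n(n-1)/2}x^n .
\]
Apart from the invertibility of $c$, the axioms are polynomial identities in $q$. They therefore persist at $q=0$, where $S(x^2)=0$. Thus the invertibility of $c$ cannot be omitted from Theorem \ref{thm:main}, even for commutative noetherian domains.
\end{example}

\section{Main Results}\label{sec:main}

If $C$ is a coalgebra of finite dimension $n$, then $\Hom(C,R)$ is a free right $R$-module of rank $n$, with $(\xi r)(x)=\xi(x)r$. Convolution on the left by a fixed element is an endomorphism of this module.

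\begin{proposition}\label{prop:injective}
The antipode of a weakly finite braided Hopf algebra $R$ is injective.
\end{proposition}

\begin{proof}
Let $C$ be a finite-dimensional subcoalgebra of $(R,\Delta)$, and put $J=C\cap\ker S$. It suffices to show that $J=0$. Since $S:R\to R^\sharp$ is a coalgebra map, $J$ is a coideal of $C$. Hence the maps vanishing on $J$ form a unital subalgebra $E'$ of the convolution algebra $E=\Hom(C,R)$.

The restriction $s$ of $S$ to $C$ lies in $E'$. It is the inverse in $E$ of the inclusion $\iota:C\to R$. So $\xi\mapsto s\ast\xi$ is an automorphism of the right module $E$ that maps $E'$ into $E'$. It induces a surjective endomorphism of $E/E'\cong\Hom(J,R)$, which is free of finite rank. By weak finiteness this endomorphism is injective. As $s\ast\iota=\eta\varepsilon\in E'$, we get $\iota\in E'$. Thus $J=0$.
\end{proof}

The next proposition is the braided form of \eqref{eq:ordinary}.

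\begin{proposition}\label{prop:denominator}
Let $R$ be a braided Hopf algebra with injective antipode, and let $V$ be a subspace of $\hR$ with $\bD V\subseteq\hR\otimes V$. If $Vb\subseteq R$ for some nonzero $b\in R$, then $V\subseteq R$.
\end{proposition}

\begin{proof}
Fix $v\in V$ and put
\[
z=\sum(m\otimes\id)\bigl(S^{-1}(v_{[1]})\otimes\bD(v_{[2]}b)\bigr).
\]
The elements $v_{[2]}$ may be taken in $V$, so that $v_{[2]}b\in R$. Since $\bD R\subseteq R\otimes R$, we have $z\in\hR\otimes R$. By \eqref{eq:stable}, $cz\in R\otimes\hR$.

We now compute $cz$. By \eqref{eq:cop}, associativity and coassociativity,
\begin{align*}
z&=\sum(m\otimes m)\,c_2^{-1}\bigl(S^{-1}(v_{[1]})v_{[2]}\otimes v_{[3]}\otimes\bD b\bigr)\\
&=(\id\otimes m)\,c_1^{-1}(v\otimes\bD b).
\end{align*}
The second equality holds because $S^{-1}$ is the antipode of $\hR^{\mathrm{cop}}$. The second identity in \eqref{eq:cm} then gives
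\[
cz=(m\otimes\id)\,c_2c_1c_1^{-1}(v\otimes\bD b)=(m\otimes\id)(v\otimes\Delta b).
\]
Since $\Delta b\in R\otimes R$, it follows that
\[
\sum vb_{(1)}\otimes b_{(2)}\ \in\ (R\otimes\hR)\cap(\hR\otimes R)=R\otimes R.
\]
Choose a linear form $f$ on $R$ with $f(b)=1$. The linear map $\hR\otimes R\to\hR$ given by $x\otimes y\mapsto\sum xS(y_{(1)})f(y_{(2)})$ sends $R\otimes R$ into $R$. It sends the element above to $\sum vb_{(1)}S(b_{(2)})f(b_{(3)})=v$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a weakly finite braided Hopf algebra satisfying the right or the left strong rank condition. Then its antipode is bijective. In particular, this holds if $R$ has finite right or left uniform dimension.
\end{theorem}

\begin{proof}
After passing to the mirror image if necessary, we may assume the right strong rank condition. By Proposition \ref{prop:injective}, $S$ is injective, so $\hR$ is defined. Given $x\in R$, we must show that $S^{-1}(x)\in R$.

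Choose a finite-dimensional subcoalgebra $V$ of $(S^{-1}(R),\bD)$ containing $S^{-1}(x)$. Then choose a finite-dimensional subcoalgebra $C$ of $(R,\bD)$ containing $S(V)$.

\smallskip
\noindent\emph{Claim:} $S^{-1}(C)\,b\subseteq R$ for some nonzero $b\in R$.

\noindent Let $E=\Hom(C,R)$, with convolution taken with respect to $\bD$, and let $\iota\in E$ be the inclusion. In the larger algebra $\Hom(C,\hR)$, the element $\iota$ is invertible with inverse $S^{-1}|_C$. Consider the map of right $R$-modules
\[
E\oplus R\longrightarrow E,\qquad(\xi,b)\longmapsto\iota\ast\xi-(\eta\varepsilon)b .
\]
Its source and target are free of ranks $\dim C+1$ and $\dim C$. So its kernel contains a pair $(\xi,b)\neq(0,0)$. Convolving on the left with $S^{-1}|_C$ gives
\[
\xi(y)=S^{-1}(y)\,b\qquad(y\in C).
\]
Hence $b\neq0$, and the claim follows because $\xi$ takes its values in $R$.

\smallskip
Now $V\subseteq S^{-1}(C)$, so $Vb\subseteq R$. Proposition \ref{prop:denominator} yields $V\subseteq R$.
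\end{proof}

We turn to Yetter--Drinfeld categories. Let $K$ be a Hopf algebra, with antipode $S_K$. An object of $\YD$ is a left $K$-module and left $K$-comodule $Y$ such that
\[
\delta(h\cdot y)=\sum h_{(1)}y_{(-1)}S_K(h_{(3)})\otimes h_{(2)}\cdot y_{(0)} .
\]
It carries the Yang--Baxter operator $c(x\otimes y)=\sum x_{(-1)}\cdot y\otimes x_{(0)}$. A Hopf algebra in $\YD$ satisfies all the requirements of Definition \ref{def:braided}, except possibly the invertibility of $c$. Its antipode is $K$-linear and $K$-colinear. If $S_K$ is bijective, then $c$ is invertible, with
\begin{equation}\label{eq:cinverse}
c^{-1}(y\otimes x)=\sum x_{(0)}\otimes S_K^{-1}(x_{(-1)})\cdot y .
\end{equation}
The other alternative in $(\dagger)$ is covered by the next proposition. It may be known, but we include a proof.

\begin{proposition}\label{prop:locallyfinite}
Let $K$ be any Hopf algebra, and let $Y\in\YD$ be locally finite as a $K$-module. Then $Y$ is the directed union of its finite-dimensional Yetter--Drinfeld submodules, and $c$ is bijective on $Y\otimes Y$.
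\end{proposition}

\begin{proof}
If $W\subseteq Y$ is a finite-dimensional subcomodule, then $K\cdot W$ is finite-dimensional, and the Yetter--Drinfeld condition shows that it is a subcomodule. This proves the first assertion. For the second we may therefore assume that $\dim Y<\infty$.

Define $\theta:Y\to Y$ by $\theta(y)=\sum S_K(y_{(-1)})\cdot y_{(0)}$. Then
\begin{equation}\label{eq:theta}
\theta(h\cdot y)=\sum S_K^2(h_{(3)})S_K(y_{(-1)})S_K(h_{(1)})h_{(2)}\cdot y_{(0)}=S_K^2(h)\cdot\theta(y).
\end{equation}

\smallskip
\noindent\emph{Claim:} $\theta$ is bijective.

\noindent We have $y=\sum y_{(-1)}\cdot\theta(y_{(0)})$, so $Y=K\cdot\theta(Y)$. By \eqref{eq:theta} and induction, $Y=K\cdot\theta^n(Y)$ for all $n$. Choose $n\geq1$ with $Y=\theta^n(Y)\oplus\ker\theta^n$, and let $p$ be the projection onto the first summand. By \eqref{eq:theta}, both summands are stable under $S_K^{2n}(K)$, so $p$ commutes with the action of this subalgebra.

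Suppose that $p$ commutes with $S_K(L)$, where $L$ is a Hopf subalgebra of $K$. Then for $h\in L$,
\begin{align*}
h\cdot p(y)&=\sum h_{(1)}\cdot p\bigl(S_K(h_{(2)})h_{(3)}\cdot y\bigr)\\
&=\sum h_{(1)}S_K(h_{(2)})\cdot p(h_{(3)}\cdot y)=p(h\cdot y).
\end{align*}
Applying this to $L=S_K^j(K)$ for $j=2n-1,\ldots,0$, we find that $p$ is $K$-linear. So $\theta^n(Y)$ is a $K$-submodule, and therefore $\theta^n(Y)=Y$.

\smallskip
\noindent\emph{Claim:} $c$ is injective.

\noindent Define $\gamma(y\otimes x)=\sum x_{(0)}\otimes S_K(x_{(-1)})\cdot\theta(y)$. By \eqref{eq:theta},
\[
\gamma c(x\otimes y)=\sum x_{(0)}\otimes S_K(x_{(-1)})S_K^2(x_{(-2)})\cdot\theta(y)=x\otimes\theta(y).
\]
So $\gamma c$ is bijective and $c$ is injective. As $Y$ is finite-dimensional, $c$ is bijective.
\end{proof}

\begin{theorem}\label{thm:yd}
Let $R$ be a Hopf algebra in $\YD$ satisfying $(\dagger)$, and suppose that $R$ has finite right or left uniform dimension.

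\noindent 1. The antipode of $R$ is bijective.

\noindent 2. If $S_K$ is bijective, then so is the antipode of the biproduct $R\#K$.
\end{theorem}

\begin{proof}[Proof (1)]
By \eqref{eq:cinverse} or by Proposition \ref{prop:locallyfinite}, $c$ is bijective on $R\otimes R$. So Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof (2)]
The antipode of $R\#K$ is $r\#h\mapsto\sum(1\#S_K(r_{(-1)}h))(S(r_{(0)})\#1)$; see \cite{Rad}. As a map on $R\otimes K$, it is obtained by applying in turn
\[
r\otimes h\mapsto\sum r_{(0)}\otimes r_{(-1)}h,\qquad S\otimes S_K,\qquad
r\otimes h\mapsto\sum h_{(1)}\cdot r\otimes h_{(2)} .
\]
The second map is bijective by part 1. The inverses of the first and third are obtained by replacing $r_{(-1)}$ and $h_{(1)}$ with their images under $S_K^{-1}$.
\end{proof}

A braided antipode is not an anti-automorphism of the underlying ring in general, so it need not exchange all left ideals with right ideals. We finish with what we can prove about the second question of the Introduction.

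\begin{theorem}\label{thm:sides}
Let $R$ be a Hopf algebra in $\YD$ satisfying $(\dagger)$, and suppose that $R$ is right or left noetherian.

\noindent 1. On both sides, $R$ satisfies the ascending chain condition for one-sided ideals that are $K$-subcomodules, and also for those that are $K$-submodules.

\noindent 2. If $K=\K G$ is a group algebra acting locally finitely, then $R$ is noetherian on both sides.
\end{theorem}

\begin{proof}[Proof (1)]
Let $M\subseteq R$ be a $K$-subcomodule and $L\subseteq R$ a $K$-submodule. Then $c(M\otimes R)\subseteq R\otimes M$ and $c(R\otimes L)\subseteq L\otimes R$. Both inclusions are equalities. This follows from \eqref{eq:cinverse} when $S_K$ is bijective. In the locally finite case it follows by comparing dimensions inside each finite-dimensional Yetter--Drinfeld submodule. Since $S$ is bijective by Theorem \ref{thm:yd}, equations \eqref{eq:cS} and \eqref{eq:anti} give
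\begin{equation}\label{eq:swap}
S(MR)=R\,S(M),\qquad S(RL)=S(L)\,R .
\end{equation}
Now $S$ permutes the subcomodules and permutes the submodules. By \eqref{eq:swap}, $M$ is a right ideal exactly when $S(M)$ is a left ideal, and $L$ is a left ideal exactly when $S(L)$ is a right ideal. The assertion follows.
\end{proof}

\begin{proof}[Proof (2)]
Write $R=\bigoplus_{g\in G}R_g$ and $R^+=\ker\varepsilon$. By Proposition \ref{prop:locallyfinite}, $R^+$ is generated on one side by a finite-dimensional Yetter--Drinfeld submodule $Y$. Using \eqref{eq:swap} if necessary, we may assume that $R^+=YR$. Choose a finite-dimensional Yetter--Drinfeld submodule $Z$ with $\Delta Y\subseteq Z\otimes Z$. The degrees occurring in $Z$ form a finite set closed under conjugation. They generate a normal subgroup $N$ of $G$ whose center has finite index in $N$. Thus $N$ is polycyclic-by-finite.

\smallskip
\noindent\emph{Claim:} $R_g=0$ for $g\notin N$.

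\noindent Define algebra maps $\rho,j:R\to\K[G/N]\otimes R$ by $\rho(r)=gN\otimes r$ for $r\in R_g$, and $j(r)=1\otimes r$. Put $F=(\rho S)\ast j$. Let $y\in Y$ have degree $g$. Write $\Delta y=\sum y'\otimes y''$, with $y',y''\in Z$ homogeneous of degrees $g',g''$ and $g'g''=g$. For $r\in R$ we have
\[
\Delta(yr)=\sum y'(g''\cdot r_{(1)})\otimes y''r_{(2)},
\]
and $S\bigl(y'(g''\cdot r_{(1)})\bigr)=S(g\cdot r_{(1)})S(y')$ by \eqref{eq:anti}. Since $S(y')$ has degree $g'\in N$, the maps $\rho$ and $j$ agree on it. Therefore
\[
F(yr)=\sum\rho S(g\cdot r_{(1)})\;j\bigl(S(y')y''\bigr)\;j(r_{(2)})=0,
\]
because $\sum S(y')y''=\varepsilon(y)1=0$. So $F$ vanishes on $R^+$, and $F=\eta\varepsilon$. As $\rho S$ is the convolution inverse of $\rho$, we obtain $j=\rho$. This proves the claim.

\smallskip
Thus $R$ is a Hopf algebra in the Yetter--Drinfeld category of $\K N$. The biproduct $H=R\#\K N$ is a skew group ring of a polycyclic-by-finite group. It is therefore noetherian on the same side as $R$ \cite[Theorem 1.5.12]{McCRob}. By Theorem \ref{thm:yd} its antipode is an anti-automorphism, so $H$ is noetherian on both sides. Since $H$ is free over $R$ on both sides, the same is true of $R$.
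\end{proof}

\end{document}
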